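\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\WN}{\mathcal{W}^{\mathcal{N}=2}_{\infty}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\br}[3]{[{#1}\,{}_{#2}\,{#3}]}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\hf}{\tfrac12}

\title{A finite presentation of the universal $\mathcal{N}=2$ supersymmetric $\mathcal{W}_{\infty}$-algebra}
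\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal $2$-parameter vertex algebra $\WN$ classifies extensions of the $\cN=2$ superconformal algebra by one multiplet in each weight $2,3,\dots$. Candu and Gaberdiel conjectured its existence and uniqueness, and Creutzig, Kovalchuk, Linshaw, Song and Suh proved the conjecture with the help of computer calculations. We give a short proof that can be checked by hand. We show that $\WN$ is obtained from the $\cN=2$ algebra by adjoining one primary field of weight $2$ and imposing three explicit operator product expansions. The presentation defines a freely generated vertex algebra over a polynomial ring. It also gives the classifying property with no hypothesis on automorphisms or on null vectors of low weight.
\end{abstract}

\maketitle

\section{Introduction}

Many families of $\cW$-algebras and cosets share a strong generating type and are quotients of a single vertex algebra depending on parameters. The basic example is the algebra $\cW_\infty$ of type $\cW(2,3,\dots)$, constructed by Linshaw \cite{L}. Once such an algebra is available, isomorphisms between its simple quotients can be proved by comparing parameters.

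\subsection{Vertex algebras with $\cN=2$ supersymmetry}
The $\cN=2$ superconformal algebra $\mathrm{Vir}^c_{\cN=2}$ is generated by fields $H,G^\pm,L$ of weights $1,\frac32,2$. In an extension of this algebra, an even field $v$ of weight $N$ gives rise to a \emph{diamond} $v^\bot=v,\ v^\pm,\ v^\top$ of weights $N,\ N+\frac12,\ N+1$. Taking one diamond for each $N\geq1$ leads to the generating type
\begin{equation}\label{eq:type}
\cW\big(1,2^2,3^2,\dots;(\tfrac32)^2,(\tfrac52)^2,\dots\big).
\end{equation}
We consider vertex algebras $V$ over a commutative $\CC$-algebra $S$ with the following properties. The terms are defined in Sections \ref{sec:prelim} and \ref{sec:N2}.
\begin{enumerate}
\item[(A1)] $V$ is $\cN=2$ superconformal of central charge $c\in S$, and $c$, $c-1$, $c+3$ are invertible.
\item[(A2)] $V$ is strongly generated by $H,G^\pm,L$ and one diamond of weight $N$ and charge $0$ for each $N\ge2$. These generators may satisfy relations, and may be zero.
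\item[(A3)] $V$ is weakly generated by its fields of weights $1,\frac32,2$.
\end{enumerate}

\subsection{The universal vertex algebra $\WN$}
The following theorem goes back to a conjecture of Candu and Gaberdiel \cite{CG}. It is due to Creutzig, Kovalchuk, Linshaw, Song and Suh \cite[Theorem 1.2 and Section 7]{CKLSS}, and underlies their proofs of Ito's conjecture and of further dualities \cite{CKLSS,CKLSS2}. Put
\[R=\CC[c,\lambda,\omega]\big[c^{-1},(c-1)^{-1},(c+3)^{-1}\big].\]

\begin{theorem}\label{thm:main}
There is a unique $\cN=2$ superconformal vertex algebra $\WN$ over $R$ with the following properties.
\begin{enumerate}
\item It is freely generated of type \eqref{eq:type} by fields $H,G^\pm,L$, which generate $\mathrm{Vir}^c_{\cN=2}$, and by diamonds $W^{N,\bot},W^{N,\pm},W^{N,\top}$ of weight $N\geq 2$ and charge $0$.
\item It is weakly generated by its fields of weights $1,\frac32,2$.
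\item The field $W=W^{2,\bot}$ is primary, $W_{(3)}W=\omega$, and the coefficient of $W$ in $W_{(1)}W$ is $\lambda$.
\end{enumerate}
Every vertex algebra $V$ over $S$ satisfying \textup{(A1)--(A3)} is a quotient of $S\otimes_R\WN$ for some homomorphism $R\to S$. If the fields in \textup{(A2)} generate $V$ freely, the quotient map is an isomorphism.
\end{theorem}

As in \cite{CKLSS}, the variable $\omega$ is a normalization: replacing $W$ by $rW$ replaces $(\lambda,\omega)$ by $(r\lambda,r^2\omega)$. Setting $\omega$ equal to a fixed unit gives the $2$-parameter algebra over the localization of $\CC[c,\lambda]$. We keep it as a variable, so that the case $\omega=0$ is included.

We deduce Theorem \ref{thm:main} from the following presentation.

\begin{theorem}\label{thm:pres}
Let $\cU$ be the vertex algebra over $A=\CC[c,\alpha,\beta]$ generated by $\cN=2$ fields $H,G^\pm,L$ of central charge $c$ and an even primary field $W$ of weight $2$ and charge $0$, subject to
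\begin{align}
\br W\mu W&=\tfrac16c(c-1)\beta\mu^3+(\mu+\hf\partial)\big((c+3)\alpha W+4c\beta L-6\beta\no{HH}\big),\label{eq:rel1}\\
\br{W^\pm}\mu{W^\pm}&=\mp6\alpha\no{G^\pm W^\pm}-12\beta\no{(\partial G^\pm)G^\pm}.\label{eq:rel2}
\end{align}
Then $\cU$ is freely generated over $A$ by the diamonds of the fields
\begin{equation}\label{eq:gens}
W^{1,\bot}=H,\qquad W^{2,\bot}=W,\qquad W^{N+1,\bot}=W^\top_{(1)}W^{N,\bot}\quad(N\geq2).
\end{equation}
\end{theorem}

The parameters are related by $\lambda=(c+3)\alpha$ and $\omega=c(c-1)\beta$.

\subsection{Comparison with earlier work}
The proof in \cite{CKLSS} follows the plan of \cite{L}: a base case, an induction, and a family of examples that rules out further relations. Its base case solves Jacobi identities among the first several diamonds by computer. Its induction solves further systems of Jacobi identities to determine the nonlinear operator product expansions (OPEs) between all pairs of diamonds.

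We keep this plan, and two observations remove most of the work. First, apart from the OPE of $W$ with itself, only the OPEs \eqref{eq:rel2} are needed. They have charge $\pm2$, where there are just two fields of weight at most $4$. The base case therefore has two unknown coefficients. Second, the relations are homogeneous for a grading in which $\alpha$ and $\beta$ have positive degree. To prove strong generation we may then set $\alpha=\beta=0$. The relations become linear, and the induction involves no normally ordered products.

Several ingredients are known. The OPE \eqref{eq:rel1} is \cite[(2.14)]{CG}, and \eqref{eq:rel2} can be read off from the OPEs displayed in \cite[Section 7]{CKLSS}. It is also observed there that rescaling $\lambda$ and $\omega$ clears the denominators in low weight. The brackets we find at $\alpha=\beta=0$ are those of the classical $\cN=2$ $w_\infty$-superalgebra; see the survey \cite{S}. Our use of two commuting derivations in Section \ref{sec:ind} is modelled on finite presentations of current algebras and Yangians \cite{Le}. Our examples are Kazama--Suzuki cosets, and the method of studying them through their large level limit is due to Creutzig and Linshaw \cite{CL}.

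We reprove what we need from these works. Besides basic vertex algebra theory \cite{K}, the proof uses only the existence of free vertex algebras \cite{R}, the coset constructions of \cite{GKO,KS}, and the invariant theory of $\mathrm{GL}_n$ \cite{W}.

\subsection{Organization}
Sections \ref{sec:prelim} and \ref{sec:N2} fix notation. Section \ref{sec:KS} collects the facts we need about the Kazama--Suzuki cosets. Both theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic identities}
All vertex algebras are allowed to be superalgebras. We write $\br a\mu b=\sum_{n\geq0}\frac{\mu^n}{n!}a_{(n)}b$, and say that $a$ and $b$ \emph{commute} if this bracket vanishes. With $p$ denoting parity, we have
\begin{gather}
\br{\partial a}\mu b=-\mu\br a\mu b,\qquad \br a\mu{\partial b}=(\partial+\mu)\br a\mu b,\qquad
\br b\mu a=-(-1)^{p(a)p(b)}\br a{-\mu-\partial}b,\label{eq:skew}\\
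\br a\nu{\br b\mu v}=\br{\br a\nu b}{\mu+\nu}v+(-1)^{p(a)p(b)}\br b\mu{\br a\nu v}.\label{eq:jac}
\end{gather}
To \emph{apply $a$} to an identity means to take $\br a\nu{\cdot}$ of both sides and expand by \eqref{eq:jac}. The operator $a_{(0)}$ is a derivation of all products. If $a$ has weight $\Delta$, we also use the modes $a_n=a_{(n+\Delta-1)}$, which lower the weight by $n$.

\subsection{Vertex algebras over rings}
In a vertex algebra $V$ over $S$, all products are $S$-bilinear. An element of $S$ that kills the vacuum $\mathbf 1$ kills $V$, so we do not distinguish $s\in S$ from $s\mathbf 1$. A set \emph{weakly generates} $V$ if it generates $V$ as a vertex algebra over $S$.

Given homogeneous fields $X^i$ of positive weight, fix a total order on the symbols $\partial^jX^i$. An \emph{ordered monomial} is a normally ordered product of these symbols, in this order, with no odd symbol repeated. The $X^i$ \emph{strongly generate} $V$ if the ordered monomials span $V$ over $S$, and \emph{freely generate} $V$ if they form a basis. We write $V[d]$ for the subspace of weight $d$, and $\chi_d$ for the number of ordered monomials of weight $d$ in generators of type \eqref{eq:type}.

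\subsection{Generators and relations}
Given a set of generators with parities, and a bound on the order of the pole in the OPE of each pair, there is a universal vertex algebra with these generators and bounds \cite{R}. We may therefore define a vertex algebra by generators and relations whenever the relations imply such bounds. Polynomial parameters are treated as additional even generators killed by $\partial$. This is the meaning of the definition of $\cU$.

\section{$\cN=2$ superconformal algebra}\label{sec:N2}

Even fields $H,L$ and odd fields $G^\pm$ are \emph{$\cN=2$ fields} of central charge $c$ if
\begin{equation}\label{eq:N2}
\begin{gathered}
\br L\mu L=(\partial+2\mu)L+\tfrac c{12}\mu^3,\qquad \br L\mu H=(\partial+\mu)H,\qquad \br L\mu{G^\pm}=(\partial+\tfrac32\mu)G^\pm,\\
\br H\mu H=\tfrac c3\mu,\qquad \br H\mu{G^\pm}=\pm G^\pm,\\
\br{G^\pm}\mu{G^\pm}=0,\qquad \br{G^\pm}\mu{G^\mp}=L\pm(\mu+\hf\partial)H+\tfrac c6\mu^2.
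\end{gathered}
\end{equation}
In terms of modes, we will use the supercommutators
\begin{equation}\label{eq:modes}
\begin{gathered}
[L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\qquad [H_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad [L_m,H_n]=-nH_{m+n},\\
[G^+_r,G^-_s]=L_{r+s}+\hf(r-s)H_{r+s}+\tfrac c6(r^2-\tfrac14)\delta_{r+s,0}.
\end{gathered}
\end{equation}
A vertex algebra with such fields is \emph{$\cN=2$ superconformal} if $L_{-1}=\partial$ and the operators $L_0$ and $H_0$ are diagonalizable. Their eigenvalues are the \emph{weight} and the \emph{charge}. When $c$ is invertible we put
\[T=L-\tfrac3{2c}\no{HH}.\]
This is a Virasoro field of central charge $c-1$ which commutes with $H$.

\subsection{Diamonds}
Let $v$ be even, of weight $N$ and charge $0$. Following \cite{CKLSS}, its \emph{diamond} consists of
\[v^\bot=v,\qquad v^\pm=\mp G^\pm_{(0)}v,\qquad v^\top=G^+_{(0)}G^-_{(0)}v-\hf\partial v.\]
The diamond of $H$ is $H,G^\pm,L$. We call $v$ \emph{primary} if it is killed by $L_m,H_m,G^\pm_r$ for $m,r>0$. In that case \eqref{eq:jac} and \eqref{eq:N2} give
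\begin{equation}\label{eq:diamond}
\begin{gathered}
\br{G^\pm}\mu v=\mp v^\pm,\qquad \br{G^\pm}\mu{v^\pm}=0,\qquad \br{G^\pm}\mu{v^\mp}=v^\top\pm(\hf\partial+N\mu)v,\\
\br{G^\pm}\mu{v^\top}=\big(\hf\partial+(N+\hf)\mu\big)v^\pm,\qquad \br L\mu{v^\pm}=\big(\partial+(N+\hf)\mu\big)v^\pm,\\
\br H\mu{v^\pm}=\pm v^\pm,\qquad \br H\mu{v^\top}=N\mu v.
\end{gathered}
\end{equation}
Together with skew-symmetry, these imply
\begin{equation}\label{eq:ends}
\br v\mu{G^\pm}=\pm v^\pm,\qquad G^+_{(0)}v^-=v^\top+\hf\partial v,\qquad v^+_{(0)}G^-=v^\top+(N-\hf)\partial v.
\end{equation}

\subsection{Fields of low weight}
We will use (A2) only through the following condition.

\begin{definition}
Let $V$ be $\cN=2$ superconformal, and let $W\in V$ be even, of weight $2$ and charge $0$. The pair $(V,W)$ is \emph{small} if
\begin{enumerate}
\item[(S1)] the fields of weight at most $2$ are spanned by $\mathbf 1,H,G^\pm,L,\partial H,\no{HH},W$;
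\item[(S2)] the fields of charge $\pm2$ and weight at most $4$ are spanned by $\no{G^\pm W^\pm}$ and $\no{(\partial G^\pm)G^\pm}$.
\end{enumerate}
\end{definition}

Suppose that the ordered monomials in generators as in (A2) span $V$ in weights at most $4$, and let $W$ be the bottom of the second diamond. Then $(V,W)$ is small. Indeed, (S1) is clear, and an ordered monomial of charge $\pm2$ contains two distinct symbols of charge $\pm1$, whose weights add up to at least $\frac32+\frac52$.

\section{Kazama--Suzuki cosets}\label{sec:KS}

\subsection{$\cN=2$ structure}
Let $n\geq2$, and let $k>0$ be real. Let $\fr g=\fr{sl}_{n+1}$, with the trace form and with matrix units $E_{ij}$ for $0\le i,j\le n$. Put $x_i^+=E_{i0}$ and $x_i^-=E_{0i}$ for $1\le i\le n$. The orthogonal complement of these elements is a subalgebra $\fr a\cong\fr{gl}_n$.

Let $\cE(n)$ be the $bc$-system with odd generators $\phi_i^\pm$ of weight $\frac12$ and $\br{\phi_i^+}\mu{\phi_j^-}=\delta_{ij}$. Its bilinear currents give an action of $\fr a$ in which the $\phi_i^\pm$ transform dually to the $x_i^\pm$. We thus have diagonal $\fr a$-currents in $V^k(\fr g)\otimes\cE(n)$, and we denote their commutant by $\cC^k(n)$.

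Write $\langle u,v\rangle=\sum_i\no{u_iv_i}$. By Kazama and Suzuki \cite{KS}, $\cC^k(n)$ is $\cN=2$ superconformal, with
\begin{gather*}
G^\pm=\frac{\langle x^\pm,\phi^\pm\rangle}{\sqrt{k+n+1}},\qquad H=\frac{k\langle\phi^+,\phi^-\rangle+\sum_i(E_{ii}-E_{00})}{k+n+1},\\
L=L^{\fr g}+L^{\cE}-L^{\mathrm{diag}},\qquad c=\frac{3nk}{k+n+1}.
\end{gather*}
Here $L^{\cE}$ is the conformal vector of $\cE(n)$, and the other two terms are Sugawara vectors. By Goddard, Kent and Olive \cite{GKO}, $K=L^{\fr g}-L^{\fr a}$ is a Virasoro field of central charge
\[\kappa=\frac{kn(n+2)}{k+n+1}-\frac{k(n^2-1)}{k+n}-1\]
which commutes with $V^k(\fr a)\otimes\cE(n)$. Hence $K$ lies in $\cC^k(n)$ and commutes with $H$ and $L-K$.

\begin{lemma}\label{lem:dominant}
The rational map $(n,k)\mapsto(c,\kappa)$ from $\CC^2$ to $\CC^2$ is dominant.
\end{lemma}

\begin{proof}
The closure of the image is irreducible. It contains the line $\kappa=0$, because $(n,1)\mapsto(\frac{3n}{n+2},0)$. It is larger than this line, because $\kappa$ is not identically zero.
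\end{proof}

\subsection{Large level limit}
Multiply the currents of $\fr g$ by $t=k^{-1/2}$. In the basis of ordered monomials in the rescaled currents and the $\phi_i^\pm$, the structure constants of $V^k(\fr g)\otimes\cE(n)$ are polynomials in $t$. At $t=0$ we obtain the tensor product of the Heisenberg algebra of $\fr a$ with the free field algebra $\cF$ on $x_i^\pm,\phi_i^\pm$, where $\br{x_i^+}\mu{x_j^-}=\delta_{ij}\mu$. Put
\[\cC^\infty(n)=\cF^{\mathrm{GL}_n}.\]
The fields $H,G^\pm,L,K$ are continuous in $t$ and have limits in $\cC^\infty(n)$. In the limit, $L$ is the standard conformal vector of $\cF$, and
\[H=\langle\phi^+,\phi^-\rangle,\qquad G^\pm=\langle x^\pm,\phi^\pm\rangle,\qquad K=\langle x^+,x^-\rangle,\qquad c=3n,\qquad\kappa=2n.\]

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item For fixed $n,d$ and all large $k$, we have $\dim\cC^k(n)[d]\leq\dim\cC^\infty(n)[d]$.
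\item For $d\leq n$, we have $\dim\cC^\infty(n)[d]=\chi_d$.
\item The pair $(\cC^\infty(n),K)$ is small, and $\cC^\infty(n)$ is weakly generated by $G^\pm$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coset is the joint kernel of the operators $J_{(0)}$ and $tJ_{(m)}$ for $m>0$, where $J$ runs over the diagonal currents. In weight $d$ these are given by finitely many matrices that are polynomial in $t$. At $t=0$ they become the action of $\fr a$ and the positive modes of the Heisenberg algebra of $\fr a$, whose joint kernel is $\cC^\infty(n)$. The dimension of a kernel is upper semicontinuous.

(2) The $\mathrm{GL}_n$-invariants in $(\CC^n)^{\otimes p}\otimes(\CC^{n*})^{\otimes q}$ vanish unless $p=q$. For $p=q$ they are spanned by the $p!$ complete contractions, which are independent if $p\le n$ \cite{W}. As a $\mathrm{GL}_n$-module, $\cF$ is the free supercommutative algebra on the derivatives of its generators. Taking supersymmetric parts, we see that its invariants are spanned by the supercommutative monomials in
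\begin{equation}\label{eq:quad}
\langle\partial^ix^+,\partial^jx^-\rangle,\qquad \langle\partial^i\phi^-,\partial^j\phi^+\rangle,\qquad \langle\partial^ix^\pm,\partial^j\phi^\pm\rangle\qquad(i,j\geq0),
\end{equation}
and that the monomials with at most $n$ factors are independent. A monomial of weight $d$ has at most $d$ factors. For each integer $m\geq1$, the list \eqref{eq:quad} has $2m-1$ even fields of weight $m$ and $2m$ odd fields of weight $m+\frac12$. The same numbers count generators of type \eqref{eq:type} together with their derivatives. This proves (2).

(3) A normally ordered product of the fields \eqref{eq:quad} differs from their supercommutative product by an invariant of lower polynomial degree. Hence their ordered products span $\cC^\infty(n)$. The fields \eqref{eq:quad} of weight at most $\frac52$ have the same span as
\[H,\quad G^\pm,\quad L,\quad \partial H,\quad K,\quad \partial G^\pm,\quad K^\pm=\mp\langle x^\pm,\partial\phi^\pm\rangle.\]
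So the pair is small.

The operator $K_{(0)}$ differentiates the bosons, and $\partial-K_{(0)}$ differentiates the fermions. Starting from $G^\pm$, they produce all odd fields in \eqref{eq:quad}. Next,
\[G^-_{(0)}\langle\partial^ix^+,\partial^j\phi^+\rangle=\langle\partial^ix^+,\partial^jx^-\rangle+\langle\partial^{i+1}\phi^-,\partial^j\phi^+\rangle.\]
The two summands have different eigenvalues for $K_{(1)}$, so each lies in the subalgebra generated by $G^\pm$ and $K$. The remaining fields $\langle\phi^-,\partial^j\phi^+\rangle$ are then obtained from $\partial^jH$.
\end{proof}

\section{Universal $2$-parameter vertex algebra $\WN$}\label{sec:main}

\subsection{Set-up}
Let $V$ be $\cN=2$ superconformal, and let $W\in V$ be even, of weight $2$ and charge $0$. Define $W^{N,\bot}$ by \eqref{eq:gens}; this field has weight $N$ and charge $0$. The ordered monomials in the diamonds of the $W^{N,\bot}$ will be called the \emph{standard monomials} of $(V,W)$.

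The algebra $\cU$ is $\cN=2$ superconformal, since the conditions on $L_{-1},L_0,H_0$ hold on its generators. We prove three statements.
\begin{enumerate}
\item A small pair satisfies the relations of $\cU$, after a correction of $W$ (Proposition \ref{prop:base}).
\item The standard monomials span $\cU$ (Corollary \ref{cor:span}).
\item They are linearly independent, because they are so in the cosets (Section \ref{sec:revisit}).
\end{enumerate}

\subsection{Base case computation}

\begin{proposition}\label{prop:base}
Let $(V,W)$ be a small pair over $S$, with $c$, $c-1$, $c+3$ invertible.
\begin{enumerate}
\item Adding to $W$ a combination of $L,\partial H,\no{HH}$ preserves smallness. In this way we can arrange that $W$ commutes with $H$ and that $L_2W=0$.
\item If these two conditions hold, then $W$ is primary and satisfies \eqref{eq:rel1} and \eqref{eq:rel2} for some $\alpha,\beta\in S$.
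\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such an addition changes $W^\pm$ by a combination of $\partial G^\pm$ and $\no{HG^\pm}$. By \eqref{eq:modes} it changes $\no{G^\pm W^\pm}$ by a multiple of $\no{(\partial G^\pm)G^\pm}$, so smallness is preserved. By (S1), $\br H\mu W$ is a combination of $\mu H$ and $\mu^2$, and $L_2W$ is a scalar. Both can be cancelled using
\begin{equation}\label{eq:correct}
\br H\mu{\no{HH}}=\tfrac{2c}3\mu H,\qquad \br H\mu{\partial H}=\tfrac c3\mu^2,\qquad \br H\mu T=0,\qquad L_2T=\tfrac{c-1}2.
\end{equation}

(2) By (S1), $L_1W\in SH$ and $G^\pm_{1/2}W\in SG^\pm$, and all other positive $\cN=2$ modes kill $W$. By \eqref{eq:modes},
\[H_1L_1W=H_2W=0,\qquad G^\mp_{3/2}G^\pm_{1/2}W=(L_2\mp\hf H_2)W=0.\]
Since $H_1H=G^\mp_{3/2}G^\pm=\frac c3$ is invertible, $W$ is primary. In particular,
\[[L_m,W_n]=(m-n)W_{m+n},\qquad [G^\pm_r,W_n]=\mp W^\pm_{r+n},\qquad G^-_{1/2}W^+=-2W,\]
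and $W^+$ is killed by $L_1$, $H_1$ and $G^-_{3/2}$.

Put $\omega=W_{(3)}W$ and $Y=W_{(1)}W$. Skew-symmetry gives $\br W\mu W=\frac16\omega\mu^3+(\mu+\hf\partial)Y$. The field $Y$ commutes with $H$, so it is a combination of $W$ and $T$ by (S1) and \eqref{eq:correct}. Also $L_2Y=[L_2,W_0]W=2\omega$. Therefore
\[Y=\lambda W+\tfrac{4\omega}{c-1}T\]
for some $\lambda\in S$. Write $\lambda=(c+3)\alpha$ and $\omega=c(c-1)\beta$. Then $Y=(c+3)\alpha W+4c\beta T$, which is \eqref{eq:rel1}.

By (S2), $W^+_{(n)}W^+=0$ for $n>0$, and
\[Z:=W^+_{(0)}W^+=a\no{G^+W^+}+b\no{(\partial G^+)G^+}\]
for some $a,b\in S$. We evaluate $\Phi=G^-_{3/2}G^-_{1/2}$ on both sides. Put $P=G^+_{-1/2}G^-=L+\hf\partial H$. From \eqref{eq:modes},
\begin{align*}
G^-_{1/2}\no{G^+W^+}&=(L_{-1}-H_{-1})W^++2G^+_{-3/2}W,\\
G^-_{1/2}\no{(\partial G^+)G^+}&=(L_{-2}-\tfrac32H_{-2})G^++G^+_{-5/2}H,
\end{align*}
and then
\begin{align*}
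\Phi\no{G^+W^+}&=-2W+2(2+\tfrac c3)W=\tfrac23(c+3)W,\\
\Phi\no{(\partial G^+)G^+}&=(L-\hf\partial H)+\tfrac c3(L-\tfrac32\partial H)+(\partial H-2\no{HH})=\tfrac{4c}3T+(1-c)P.
\end{align*}
For the left side, write $Z=-G^+_{-1/2}e$, where $e=W_{-1}W^+$ has weight $\frac72$ and charge $1$. We have
\begin{gather*}
[\Phi,G^+_{-1/2}]=G^-_{3/2}(L_0-\hf H_0-1)-G^-_{1/2}(L_1-H_1),\\
(L_1-H_1)e=2W_0W^+,\qquad G^-_{3/2}e=W^-_{1/2}W^+=[G^-_{1/2},W_0]W^+=G^-_{1/2}W_0W^++2Y.
\end{gather*}
Thus $[\Phi,G^+_{-1/2}]e=4Y$. Since $\Phi e\in SG^-$ by (S1), it follows that $\Phi Z\in-4Y+SP$. Comparing the two sides gives
\[\tfrac23(c+3)(a+6\alpha)W+\tfrac{4c}3(b+12\beta)T\in SP.\]
The operator $H_1$ kills $W$ and $T$, while $H_1^2P=\frac c3$. So the displayed element is zero. Acting by $L_2$ gives $b=-12\beta$. It follows that $a+6\alpha$ kills $W$, and hence kills $\no{G^+W^+}$. This proves \eqref{eq:rel2} with the upper sign.

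For the lower sign, use the same result for the $\cN=2$ fields $-H,G^\mp,L$. This substitution replaces $W^+$ by $-W^-$ and does not change $\alpha$ or $\beta$.
\end{proof}

\subsection{Induction}\label{sec:ind}
Let $\overline\cU=\cU/(\alpha\,\cU+\beta\,\cU)$. In this algebra the relations read
\begin{equation}\label{eq:linear}
\br W\mu W=0,\qquad \br{W^\pm}\mu{W^\pm}=0.
\end{equation}
Put $B_1=H$ and $B_N=\frac2{N!}W^{N,\bot}$ for $N\geq2$. Thus $B_2=W$, and $W^\top_{(1)}B_N=(N+1)B_{N+1}$ for $N\ge2$.

\begin{proposition}\label{prop:ind}
The following statements hold in $\overline\cU$ for all $N\geq1$.
\begin{enumerate}
\item[$(a_N)$] $B_{N+1}$ is primary and commutes with $W$.
\item[$(b_N)$] $\br W\mu{B_N^\pm}=\pm B_{N+1}^\pm$ and $\br W\mu{B_N^\top}=(\partial+(N+1)\mu)B_{N+1}$.
\item[$(c_N)$] $(B_i^+)_{(0)}B_j^-=B_{N+1}^\top+(i-\hf)\partial B_{N+1}$ whenever $i,j\geq1$ and $i+j=N+2$.
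\end{enumerate}
\end{proposition}

\begin{proof}
For $N=1$ these follow from \eqref{eq:linear}, \eqref{eq:ends} and the fact that $W$ is primary. Let $N\geq2$, and assume them for all smaller indices. Put $v=B_N$ and $D=W_{(0)}$. Then $v$ is primary, $v$ commutes with $W$, and $B_j^\pm=(\pm D)^{j-1}G^\pm$ for $j\leq N$.

\smallskip\noindent\emph{Step 1: $\br{W^\pm}\mu{v^\pm}=0$.}
For $N=2$ this is \eqref{eq:linear}. For $N\geq3$, the derivation $E=(B_3)_{(0)}$ commutes with $D$, and $EG^\pm=\pm B_3^\pm=\pm D^2G^\pm$. So $E$ agrees with $\pm D^2$ on both $G^\pm$ and $B_{N-1}^\pm$. These two fields commute, and the Leibniz rule gives
\[0=(D^2\mp E)\br{G^\pm}\mu{B_{N-1}^\pm}=2\br{DG^\pm}\mu{DB_{N-1}^\pm}=2\br{W^\pm}\mu{v^\pm}.\]

\smallskip\noindent\emph{Step 2: the brackets of $W$ with $v^\pm$ and $v^\top$.}
Applying $G^\pm$ to $\br W\mu v=0$ gives $\br W\mu{v^\pm}=-\br{W^\pm}{\mu+\nu}v$. The left side does not involve $\nu$, so both sides are constant. Write
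\begin{equation}\label{eq:e}
\br W\mu{v^\pm}=\pm e^\pm.
\end{equation}
Now apply $H$, $L$, $G^\pm$ and $G^\mp$ to \eqref{eq:e}. Using \eqref{eq:diamond} and Step 1, we obtain
\begin{gather}
\br H\nu{e^\pm}=\pm e^\pm,\qquad \br L\nu{e^\pm}=\big(\partial+(N+\tfrac32)\nu\big)e^\pm,\qquad \br{G^\pm}\nu{e^\pm}=0,\label{eq:eprops}\\
\br{W^\mp}{\mu+\nu}{v^\pm}=\br{G^\mp}\nu{e^\pm}\mp\br W\mu{v^\top}.\label{eq:affine}
\end{gather}
If polynomials satisfy $f(\mu+\nu)=g(\nu)+h(\mu)$, then $f',g',h'$ are equal to the same constant. Hence \eqref{eq:affine} shows that, for some fields $z$ and $u$,
\begin{equation}\label{eq:u}
\begin{gathered}
\br W\mu{v^\top}=z+(N+1)\mu u,\qquad \br{G^\mp}\nu{e^\pm}=G^\mp_{(0)}e^\pm\mp(N+1)\nu u,\\
W^\mp_{(1)}v^\pm=\mp(N+1)u.
\end{gathered}
\end{equation}
Since $\br{W^-}\mu v$ is constant, $W^-_{(1)}v=0$. Acting on this by $G^+_{(0)}$ gives $W^\top_{(1)}v+W^-_{(1)}v^+=0$. Therefore $u=B_{N+1}$.

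\smallskip\noindent\emph{Step 3: $u$ is primary and $u^\pm=e^\pm$.}
By \eqref{eq:jac}, \eqref{eq:N2} and \eqref{eq:eprops},
\[\br{G^\pm}\mu{\br{G^\mp}\nu{e^\pm}}=\br{\br{G^\pm}\mu{G^\mp}}{\mu+\nu}{e^\pm}=\big(\partial+(N+2)\mu+(N+1)\nu\big)e^\pm.\]
By \eqref{eq:u}, the coefficient of $\nu$ in this identity says that $\br{G^\pm}\mu u=\mp e^\pm$. Also $\br H\nu{\br W\mu{v^\top}}=N\nu\br W\mu v=0$, so $u$ commutes with $H$. Thus the positive modes of $G^\pm$ and $H$ kill $u$, and by \eqref{eq:modes} so do those of $L$.

\smallskip\noindent\emph{Step 4: $z=\partial u$.}
Put $y_i=(B_i^+)_{(0)}B^-_{N+2-i}$ for $1\le i\le N+1$. We now know that $DB_j^\pm=\pm B_{j+1}^\pm$ for $j\le N$. Acting by $D$ on $(c_{N-1})$ therefore gives $y_{i+1}-y_i=z$ for $1\le i\le N$. By \eqref{eq:ends},
\[y_1=u^\top+\hf\partial u,\qquad y_{N+1}=u^\top+(N+\hf)\partial u.\]
So $Nz=N\partial u$. This proves $(b_N)$ and $(c_N)$.

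\smallskip\noindent\emph{Step 5: $u$ commutes with $W$.}
Since $\br W\mu W=0$, the polynomial
\[\br W\nu{\br W\mu{v^\top}}=\big(\partial+\nu+(N+1)\mu\big)\br W\nu u\]
is symmetric in $\mu$ and $\nu$. It has degree at most one in $\mu$, hence also in $\nu$, so $\br W\nu u$ is constant. Comparing the coefficients of $\mu$ and $\nu$ shows that this constant is zero. This completes the proof of $(a_N)$.
\end{proof}

\begin{corollary}\label{cor:span}
The standard monomials span $\cU$ over $A$.
\end{corollary}

\begin{proof}
Let $\fr w\subseteq\overline\cU$ be the $\CC[c,\partial]$-span of $\mathbf 1$ and the diamonds of all the $B_N$. Consider the set of fields $a$ with $\br a\mu{\fr w}\subseteq\fr w[\mu]$. It contains $G^\pm$ and $W$, by \eqref{eq:N2}, \eqref{eq:diamond} and Proposition \ref{prop:ind}. It is a $\CC[c,\partial]$-module containing $\mathbf 1$, and by \eqref{eq:jac} it is closed under the products $a_{(n)}b$ for $n\geq0$. So it contains $\fr w$. The modes of $\fr w$ therefore span a Lie superalgebra, which generates $\overline\cU$ from the vacuum. By the Poincar\'e--Birkhoff--Witt theorem, the standard monomials span $\overline\cU$ over $\CC[c]$.

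Give $H,G^\pm,L,c$ degree $0$, give $W$ and $\alpha$ degree $1$, and give $\beta$ degree $2$. The defining relations are homogeneous, so $\cU=\bigoplus_{j\geq0}\cU_j$. The $A$-span $M$ of the standard monomials is a graded submodule. We have just shown that
\[\cU_j=M_j+\alpha\,\cU_{j-1}+\beta\,\cU_{j-2}.\]
Induction on $j$ gives $\cU=M$.
\end{proof}

\subsection{The cosets revisited}\label{sec:revisit}
Let $n\geq4$, and let $k$ be large or $k=\infty$. Then $c\neq0,1,-3$. In $\cC^k(n)$ put
\[s=\frac\kappa{c-1},\qquad W=K-sT=(1-s)K-s(T-K).\]
The fields $K$ and $T-K$ are Virasoro fields of central charges $s(c-1)$ and $(1-s)(c-1)$. They commute with each other and with $H$. It follows that $W$ commutes with $H$, that $L_2W=0$, and that
\begin{equation}\label{eq:cosetparams}
W_{(3)}W=\hf(c-1)s(1-s),\qquad W_{(1)}W=2(1-2s)W+2s(1-s)T.
\end{equation}

\begin{proposition}\label{prop:cosets}
Let $n\geq4$. For all large $k$, the standard monomials of $(\cC^k(n),W)$ of weight at most $n$ are linearly independent. Moreover, $W$ is primary and satisfies \eqref{eq:rel1} and \eqref{eq:rel2} with
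\[\alpha=\frac{2(1-2s)}{c+3},\qquad \beta=\frac{s(1-s)}{2c}.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:limit}(3) and Proposition \ref{prop:base}, $\cC^\infty(n)$ is a quotient of $\cU$, with $W$ as above. By Corollary \ref{cor:span}, it is spanned by its standard monomials. By Lemma \ref{lem:limit}(2), those of weight at most $n$ are independent.

These finitely many monomials depend continuously on $t$, so they remain independent for large $k$. By Lemma \ref{lem:limit}(1), they then span $\cC^k(n)$ in weights at most $n$. Since $n\geq4$, the pair $(\cC^k(n),W)$ is small, and Proposition \ref{prop:base} applies. The values of $\alpha$ and $\beta$ are read off from \eqref{eq:cosetparams}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
By Corollary \ref{cor:span}, it remains to prove linear independence. Suppose that $\sum_if_iM_i=0$ in $\cU$, where $f_i\in A$ and the $M_i$ are the standard monomials of weight $d$. Rescaling $W$ by $r\in\CC^\times$ multiplies each standard monomial by a power of $r$. So by Proposition \ref{prop:cosets}, every $f_i$ vanishes at the point
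\begin{equation}\label{eq:points}
(c,\alpha,\beta)=\Big(c,\ \frac{2r(1-2s)}{c+3},\ \frac{r^2s(1-s)}{2c}\Big)
\end{equation}
whenever $n\geq\max(d,4)$ is an integer, $k$ is large in terms of $n$, and $r\neq0$.

These triples $(n,k,r)$ are Zariski dense in $\CC^3$. The rational map $(n,k,r)\mapsto(c,s,r)$ is dominant by Lemma \ref{lem:dominant}. The map from $(c,s,r)$ to \eqref{eq:points} is dominant because $(1-2s)^2/(s(1-s))$ is not constant. Hence the points \eqref{eq:points} are Zariski dense, and every $f_i$ is zero.
\end{proof}

\subsection{The classifying property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $R$ with a localization of $A$ by $\lambda=(c+3)\alpha$ and $\omega=c(c-1)\beta$, and define
\[\WN=R\otimes_A\cU.\]
Property (1) follows from Theorem \ref{thm:pres}. Properties (2) and (3) hold by the definition of $\cU$.

Let $V$ satisfy (A1)--(A3), and let $W$ be the bottom of its second diamond. The pair $(V,W)$ is small. After correcting $W$ as in Proposition \ref{prop:base}, we obtain a homomorphism $R\to S$ and a homomorphism of vertex algebras $S\otimes_R\WN\to V$. The latter is surjective by (S1) and (A3). If $V$ is freely generated by the fields in (A2), then in weight $d$ this map is a surjection between free $S$-modules of rank $\chi_d$. It is therefore bijective.

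Finally, suppose that $S=R$ and that $V$ has properties (1)--(3). Then $W$ needs no correction, and the homomorphism $R\to R$ is the identity. So $V\cong\WN$, which proves uniqueness.
\end{proof}

\begin{remark}
The construction in \cite[Section 7]{CKLSS} also postulates the recursion \eqref{eq:gens} and an involution $\sigma$. Here the recursion is the definition of the generators. The involution exists because the defining relations of $\cU$ are preserved by
\[H\mapsto-H,\qquad G^\pm\mapsto G^\mp,\qquad L\mapsto L,\qquad W\mapsto W.\]
Since $\sigma(v^\pm)=-(\sigma v)^\mp$ and $\sigma(v^\top)=-(\sigma v)^\top$, it acts as required there:
\[W^{N,\bot}\mapsto(-1)^NW^{N,\bot},\qquad W^{N,\pm}\mapsto(-1)^{N+1}W^{N,\mp},\qquad W^{N,\top}\mapsto(-1)^{N+1}W^{N,\top}.\]

The same section gives a criterion for a vertex algebra, weakly generated by $\cN=2$ fields and a primary $W$, to be a quotient of a specialization of $\WN$. It assumes that the OPEs between the $N$th and $M$th diamonds agree with those of $\WN$ for $N+M\leq5$. This criterion is immediate from the presentation, and only the three OPEs \eqref{eq:rel1} and \eqref{eq:rel2} need to be checked.
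\end{remark}

\end{document}
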